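\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ass}[1]{\fbox{\textup{A#1}}}

\title{The Multicolor Ramsey Multiplicity of Long Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $c$-color Ramsey multiplicity constant of the cycle $C_\ell$ for every $c\ge3$ and every odd $\ell\ge 2^{10c+42}$: it equals $2^{-(c-1)(\ell-1)}$. This extends a two-color theorem of Sidorenko and is the counting counterpart of the Bondy--Erd\H{o}s conjecture. We also prove that every nearly extremal coloring is close to a blow-up of a tiling of the $c$-dimensional cube by edges and squares. The proof averages a single Cauchy--Schwarz inequality over a group of symmetries and makes the resulting bound exact through a stability argument.
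\end{abstract}

\section{Introduction}\label{sec:intro}

In 1989, Sidorenko~\cite{Sid} proved that a random two-coloring of the edges of a large complete graph asymptotically minimizes the number of monochromatic cycles of any given length. For even cycles this remains true with any number of colors. For odd cycles it fails as soon as a third color is allowed, and the true minimum has been hard to find. The shortest case goes back to Goodman~\cite{Goo59,Goo85}. It was settled with flag algebras, for three colors by Cummings et al.~\cite{CKPSTY} and for four colors by Kiem, Pokutta and Spiegel~\cite{KPS}. To our knowledge, the minimum has not been determined for any longer odd cycle and any number of colors beyond two. We solve the problem for every number of colors and all sufficiently long odd cycles.

\begin{theorem}\label{thm:intro}
Let $c\ge3$ and let $\ell\ge2^{10c+42}$ be odd. The least proportion of monochromatic $\ell$-cycles in a $c$-edge-coloring of $K_n$ tends to $2^{-(c-1)(\ell-1)}$. Every large coloring that nearly attains this value is close to a blow-up of a tiling of $\{0,1\}^c$ by faces of dimension one and two.
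\end{theorem}

The precise version is Theorem~\ref{thm:main}. Some lower bound on $\ell$ in terms of $c$ is necessary, as we explain in Section~\ref{sec:discussion}.

Our proof shares its use of blow-ups and stability with that of Kiem, Pokutta and Spiegel~\cite{KPS}, whose stability argument builds on~\cite{CKPSTY}. They average a sum-of-squares certificate over the symmetries of the problem. From its slack they deduce that a nearly extremal coloring resembles a blow-up of some maximal looped coloring, without having to know which one. They then use this maximality to place the remaining vertices and to show that a miscolored edge costs more than it saves.

The argument for long cycles differs in two main ways. First, no semidefinite program of fixed size covers all $c$ and $\ell$. Our certificate is instead one Cauchy--Schwarz inequality, averaged over the group that exchanges the two sides of each nearly bipartite piece of a color class. Second, this certificate is only approximately tight, so stability has to come first and the exact value second. The step from one to the other relies on a version of Sidorenko's theorem that tolerates missing edges.

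\paragraph{Outline} Section~\ref{sec:background} reviews earlier work and states our result precisely. Section~\ref{sec:kernels} collects the spectral tools. The certificate is given in Section~\ref{sec:symmetries}, and Section~\ref{sec:stability} turns it into an exact bound and a structure theorem. We deduce the main statements in Section~\ref{sec:proof} and close with open questions in Section~\ref{sec:discussion}.

\section{The Ramsey Multiplicity Problem for Cycles}\label{sec:background}

Let $G$ be a coloring of the edges of $K_n$ with colors from $[c]=\{1,\dots,c\}$. We write $p(C_\ell;G)$ for the proportion of the $\ell$-cycles of $K_n$ that are monochromatic in $G$. By averaging, the minimum of this proportion over all $G$ is nondecreasing in $n$. Its limit $m_c(C_\ell)$ is the \emph{$c$-color Ramsey multiplicity constant} of $C_\ell$.

A random coloring gives $m_c(C_\ell)\le c^{1-\ell}$. Equality holds when $\ell$ is even, as one sees from the largest eigenvalue of each color class, and by~\cite{Sid} also when $c=2$. A second upper bound comes from blow-ups, see~\cite{Fox,FW}. Suppose that $\ell$ is odd and that $K_r$ has a $(c-1)$-coloring without monochromatic odd cycles of length at most $\ell$. Replacing its vertices by equally large cliques of the last color shows that
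\begin{equation}\label{eq:blowup}
 m_c(C_\ell)\le r^{1-\ell}.
\end{equation}
Since $K_{2^{c-1}}$ is a union of $c-1$ bipartite graphs, we may always take $r=2^{c-1}$. Throughout the paper we therefore write
\[
 \lambda=2^{1-c},\qquad\text{so that}\qquad m_c(C_\ell)\le\lambda^{\ell-1}\quad\text{for odd }\ell .
\]

\subsection{More than two colors}

Few multicolor constants are known when the random coloring is not optimal. For triangles, \eqref{eq:blowup} is tight with $r=5$ for three colors~\cite{CKPSTY} and with $r=16$ for four colors~\cite{KPS}. Fox and Wigderson~\cite{FW} determined the three-color constant of large cliques with many pendant edges, conditional on a conjecture about the growth of Ramsey numbers. Graphs for which the random $c$-coloring is optimal were studied by Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JST}, and Kr\'al' et al.~\cite{KNNVW} found non-bipartite examples for every $c$. Lower bounds valid for arbitrary graphs were recently obtained by Dragani\'c and Sudakov~\cite{DS}. For odd cycles, the finer counting results of Conlon, Fox, Sudakov and Wei~\cite{CFSW} and of Huang, Lu, Yang and Chen~\cite{HLYC} concern two colors.

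The corresponding Ramsey numbers are better understood. The conjecture attributed to Bondy and Erd\H{o}s~\cite{BE} asserts that $R_c(C_\ell)=2^{c-1}(\ell-1)+1$ for odd $\ell>3$. {\L}uczak~\cite{Luc} proved it asymptotically for three colors, and Jenssen and Skokan~\cite{JS} proved it for every $c$ and all sufficiently large odd $\ell$. Their work is the closest to ours in terms of structure. It shows that the extremal colorings correspond to perfect matchings of the hypercube, and we borrow from it the description of vertices by faces of the cube. It does not determine $m_c(C_\ell)$, however. Avoiding a long cycle restricts the \emph{order} of the non-bipartite parts of a color class, whereas having few long cycles restricts only their \emph{spectral radius}.

\subsection{The extremal colorings}

A \emph{face} of $\{0,1\}^c$ is a word $F\in\{0,1,*\}^c$, identified with the set of binary words obtained by filling in its stars. A color $i$ is \emph{free} in $F$ if $F_i=*$, and the dimension $s(F)$ is the number of free colors. A \emph{tiling} is a partition of $\{0,1\}^c$ into faces of dimension one or two. As $2^s=2s$ for $s\in\{1,2\}$, every tiling satisfies $\sum_F s(F)\lambda=1$.

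\begin{definition}
A coloring of $K_n$ is a \emph{cube coloring} if its vertices can be partitioned into sets $V_F$, indexed by the faces of a tiling, such that
\begin{itemize}\setlength\itemsep{0em}
\item[(i)] every edge inside $V_F$ has a color that is free in $F$, and
\item[(ii)] for $F\ne F'$, every edge between $V_F$ and $V_{F'}$ has a color $i$ with $\{F_i,F'_i\}=\{0,1\}$.
\end{itemize}
It is \emph{$\xi$-balanced} if, in addition, each $V_F$ has $(s(F)\lambda\pm\xi)n$ vertices, and all but at most $\xi n$ of them have $(\lambda\pm\xi)n$ neighbors inside $V_F$ in each free color of $F$.
\end{definition}

The construction behind \eqref{eq:blowup} with $r=2^{c-1}$ corresponds to the tiling by all edges in one direction. In general, different parts may use different colors, and a part of dimension two may carry any nearly regular two-coloring with equal color densities.

\begin{theorem}\label{thm:main}
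Let $c\ge3$ and let $\ell\ge2^{10c+42}$ be odd. Then $m_c(C_\ell)=\lambda^{\ell-1}$. Moreover, for every $\xi>0$ there are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$ and a $c$-coloring $G$ of $K_n$ has $p(C_\ell;G)\le\lambda^{\ell-1}+\delta$, then $G$ differs from a $\xi$-balanced cube coloring in at most $\xi n^2$ edges.
\end{theorem}

No smaller family of colorings would do, as the converse shows.

\begin{proposition}\label{prop:converse}
For all $c\ge2$ and odd $\ell\ge3$, every sequence of $o(1)$-balanced cube colorings $G_n$ of $K_n$ satisfies $p(C_\ell;G_n)\to\lambda^{\ell-1}$.
\end{proposition}

\section{Kernels and their spectra}\label{sec:kernels}

This section fixes notation and proves the facts about one or two color classes that we need. Everything takes place in finite dimension, and $\ell\ge5$ is odd.

\subsection{Kernels and closed walks}

Let $V$ be a set of $n$ vertices. We write $\mu$ for the uniform probability measure on $V$ and on its powers, and all integrals and inner products refer to it. A \emph{kernel} on $B\subseteq V$ is a symmetric function $M:B\times B\to\mathbb R$. It acts as the operator $(Mf)(x)=\int_B M(x,y)f(y)\,dy$, and powers, traces, eigenvalues and the norm $\|M\|$ are those of this operator. We write $M[Q]$ for the restriction of $M$ to $Q\times Q$, and $J$ for the all-ones kernel on $B$. For a real function $\varphi$, the operator $\varphi(M)$ is obtained by applying $\varphi$ to the eigenvalues.

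The squares of the eigenvalues of $M$ sum to $\iint M(x,y)^2$. For every function $h$,
\begin{equation}\label{eq:rows}
 \big(M\,h(M)\,M\big)(x,y)=\big\langle M(x,\cdot),\,h(M)M(y,\cdot)\big\rangle .
\end{equation}
If $0\le M\le1$ entrywise, then $\Lambda=\|M\|$ is an eigenvalue with a nonnegative unit eigenfunction $f$, and $\iint M/\mu(B)\le\Lambda\le\mu(B)$. Since $\Lambda f\le\int f$ pointwise, we also have
\begin{equation}\label{eq:perron}
 \Big(\int f\Big)^2\ge\Lambda .
\end{equation}

Given a coloring $G$ of the complete graph on $V$, we color the loops arbitrarily and let $A_i$ be the indicator kernel of color $i$. The density of monochromatic closed walks of length $\ell$ is then
\[
 t(G)=\sum_{i=1}^c\tr A_i^\ell=p(C_\ell;G)+O(\ell^2/n).
\]

\subsection{Two colors with missing edges}

We start with a form of Sidorenko's theorem that applies to any odd function of the spectrum. Related spectral arguments for paths and cycles were given by Kim and Lee~\cite{KL}.

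\begin{lemma}\label{lem:interlace}
Let $M$ be a kernel on $B$ and $b=\mu(B)$. There is a finite union of intervals $I\subseteq\mathbb R$ of total length $b$ such that every odd, continuously differentiable function $\varphi$ satisfies
\[
 \tr\varphi(M)+\tr\varphi(J-M)=\int_I\varphi'(z)\,dz .
\]
In particular, if $\varphi'(z)$ is nondecreasing in $|z|$, then the left side is at least $2\varphi(b/2)$.
\end{lemma}
\begin{proof}
The operator $J$ is positive semidefinite of rank one and trace $b$. The eigenvalues $\alpha_j$ of $J-M$ and $\alpha'_j$ of $-M$ therefore interlace, $\alpha_1\ge\alpha_1'\ge\alpha_2\ge\alpha_2'\ge\cdots$, and $\sum_j(\alpha_j-\alpha'_j)=b$. Take $I=\bigcup_j[\alpha_j',\alpha_j]$ and use $\tr\varphi(M)=-\tr\varphi(-M)$. For the last assertion, note that $[-b/2,b/2]$ minimizes the integral of $\varphi'$ among sets of length $b$.
\end{proof}

\begin{lemma}\label{lem:variance}
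Let $M$ be a kernel on $B$, let $b=\mu(B)$ and put $d(x)=\int_BM(x,y)\,dy$. Then
\[
 \tr M^\ell+\tr(J-M)^\ell\ge2(b/2)^\ell+\ell\,(b/2)^{\ell-3}\int_B(d-b/2)^2 .
\]
\end{lemma}
\begin{proof}
Let $I$ be as in Lemma~\ref{lem:interlace} and $I_0=[-b/2,b/2]$. Expanding the cube gives Goodman's identity $\tr M^3+\tr(J-M)^3=b^3/4+3\int_B(d-b/2)^2$. Hence $\int_Iz^2-\int_{I_0}z^2=\int_B(d-b/2)^2$. The function $\ell z^2(z^{\ell-3}-(b/2)^{\ell-3})$ is nonpositive on $I_0$ and nonnegative elsewhere, so its integral over $I$ is at least its integral over $I_0$. Rearranging gives the claim.
\end{proof}

The next lemma allows missing edges. The important point is that they are charged at a rate that depends only on $\lambda$ and $\ell$, even if some eigenvalues exceed $\lambda$.

\begin{lemma}\label{lem:block}
Let $b=\mu(B)\le5\lambda/2$ and $s\in\{1,2\}$. Let $M_1,\dots,M_s,E$ be nonnegative kernels on $B$ with sum $J$, and put $e=\iint E$. Then
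\[
 \sum_{j=1}^s\tr M_j^\ell\ge s\lambda^\ell+\ell\lambda^{\ell-1}\big(b-s\lambda-3e/\lambda\big).
\]
\end{lemma}
\begin{proof}
Let $\varphi$ be the odd function with $\varphi'(z)=\ell\min(|z|,\lambda)^{\ell-1}$. Then $\psi(z)=z^\ell-\varphi(z)$ is odd, nondecreasing and zero on $[-\lambda,\lambda]$.

Consider a kernel $0\le M\le1$ on $B$ and put $u=\iint M$. Its largest eigenvalue is at least $u/b$, so the squares of the other eigenvalues sum to at most $u-u^2/b^2\le b^2/4<2\lambda^2$. Thus at most one eigenvalue lies below $-\lambda$, and its absolute value does not exceed the largest eigenvalue. It follows that $\tr\psi(M)\ge0$, that is,
\begin{equation}\label{eq:truncate}
 \tr M^\ell\ge\tr\varphi(M).
\end{equation}

Next, we have $\varphi'(z)=z^2h(z)$ for a function $0\le h\le\ell\lambda^{\ell-3}$. By \eqref{eq:rows}, all entries of the kernel $\varphi'(M)$ are at most $\ell\lambda^{\ell-3}b\le3\ell\lambda^{\ell-2}$. Therefore
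\begin{equation}\label{eq:lipschitz}
 \tr\varphi(M_1+E)-\tr\varphi(M_1)=\int_0^1\tr\big(E\,\varphi'(M_1+vE)\big)\,dv\le3\ell\lambda^{\ell-2}e .
\end{equation}

If $s=1$, then $\tr\varphi(M_1+E)=\varphi(b)$. If $s=2$, then $\tr\varphi(M_1+E)+\tr\varphi(M_2)\ge2\varphi(b/2)$ by Lemma~\ref{lem:interlace}. Together with \eqref{eq:truncate} and \eqref{eq:lipschitz}, this gives $\sum_j\tr M_j^\ell\ge s\varphi(b/s)-3\ell\lambda^{\ell-2}e$ in both cases. Finally, $\varphi$ is convex on $[0,\infty)$ and so lies above its tangent at $\lambda$ there.
\end{proof}

\subsection{Walks in well-connected sets}

For a $\{0,1\}$-valued kernel $A$, we write $A(X,Y)=\int_X\int_YA$ and call $\int_YA(x,y)\,dy$ the \emph{degree of $x$ into $Y$}. A set $Q$ is \emph{$\eta$-connected} if $A(X,Q\setminus X)\ge\eta\,\mu(X)\mu(Q\setminus X)$ for all $X\subseteq Q$.

We use Cheeger's inequality in the following form~\cite[Theorem 2.2]{Chung}. Let $H$ be a connected graph with degree function $d$, and put $\vol X=\int_Xd$. If $H(X,\overline X)\ge h\min(\vol X,\vol\overline X)$ for all vertex sets $X$, then the second largest eigenvalue of the kernel $H(x,y)/\sqrt{d(x)d(y)}$ is at most $1-h^2/2$.

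\begin{lemma}\label{lem:walks}
Let $0<\eta\le1$ and $n\ge2/\lambda$, and put $\theta=\eta\lambda/4$ and $k=2+\lceil64\eta^{-2}\ln(1/\theta)\rceil$. Let $A$ be a $\{0,1\}$-valued kernel on $V$ and let $Q$ be $\eta$-connected with $\Lambda=\|A[Q]\|\ge\lambda$. Then $Q$ can be partitioned into two \emph{sides} $Q^0,Q^1$ such that
\begin{itemize}\setlength\itemsep{0em}
\item[(a)] every vertex of $Q^j$ has degree at least $\theta$ into $Q^{1-j}$, and
\item[(b)] if $x,y\in V$ both have degree at least $\theta$ into the same side, then $A^r(x,y)\ge\theta^{2k+7}\Lambda^r$ for every even $r\ge2k+4$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $(Q^0,Q^1)$ be a maximum cut of $A[Q]$, and let $H$ be the bipartite graph of its edges, with degree function $d$. Exchanging the sides of the vertices in a set $X$ does not enlarge the cut, so
\[
 H(X,Q\setminus X)\ge\tfrac12A(X,Q\setminus X)\ge\tfrac\eta2\mu(X)\mu(Q\setminus X).
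\]
Since $\mu(Q)\ge\Lambda\ge\lambda$, singletons $X$ give $d\ge\frac\eta2(\lambda-1/n)\ge\theta$. This proves (a).

The larger of $X$ and $Q\setminus X$ has measure at least $\mu(Q)/2$, and $d\le\mu(Q)$. Hence Cheeger's inequality applies to $H$ with $h=\eta/4$. Let $N(x,y)=H(x,y)/\sqrt{d(x)d(y)}$. As $H$ is bipartite, the spectrum of $N$ is symmetric. The eigenvalues $1$ and $-1$ have unit eigenfunctions of absolute value $\sqrt{d/\vol Q}\ge\sqrt\theta$, and all others have absolute value at most $1-\eta^2/32$. Each row of $N$ has squared norm at most $1/\theta$. If $a\ge k$ has the parity of a walk from $x$ to $z$ in $H$, then \eqref{eq:rows} yields
\[
 N^a(x,z)\ge2\theta-(1-\eta^2/32)^{a-2}/\theta\ge\theta .
\]
Since $H\ge\theta N$ entrywise, we obtain $H^a(x,z)\ge\theta^{a+1}$.

Let $f$ be a nonnegative unit eigenfunction of $A[Q]$ for $\Lambda$. By \eqref{eq:perron}, some side $P$ satisfies $\langle\one_P,f\rangle^2\ge\Lambda/4\ge\theta$. Take $x,y$ as in (b), and choose $a\in\{k,k+1\}$ with the parity of a walk from the side in (b) to $P$. Then $A^{a+1}(x,z)$ and $A^{a+1}(y,z)$ are at least $\theta^{k+3}$ for all $z\in P$. The number $r'=r-2a-2$ is even and nonnegative, so $A[Q]^{r'}$ is positive semidefinite and
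\[
 A^r(x,y)\ge\theta^{2k+6}\big\langle\one_P,A[Q]^{r'}\one_P\big\rangle\ge\theta^{2k+6}\Lambda^{r'}\langle\one_P,f\rangle^2\ge\theta^{2k+7}\Lambda^r .\qedhere
\]
\end{proof}

\section{Using symmetries to find a tiling}\label{sec:symmetries}

In this section and the next we assume that
\begin{itemize}\setlength\itemsep{0em}
\item[\ass1] $c\ge3$ and $\ell\ge2^{10c+42}$ is odd,
\item[\ass2] $G$ is a $c$-coloring, loops included, on a set $V$ of $n\ge2/\lambda$ vertices, and
\item[\ass3] $t(G)\le2\lambda^{\ell-1}$.
\end{itemize}
We fix the constants
\[
 \eps=\frac{\lambda}{2048}=2^{-c-10},\qquad \eta=\frac{\eps\lambda^3}{2}=2^{-4c-8},\qquad \theta=\frac{\eta\lambda}{4}=2^{-5c-9},
\]
and let $k$ be as in Lemma~\ref{lem:walks}. The lower bound on $\ell$ is chosen so that
\begin{equation}\label{eq:length}
 (1+\eps)^{\ell-1}\ge3\ell\,\theta^{-2k-8}\qquad\text{and}\qquad\ell\ge(2k+5)/\lambda .
\end{equation}
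Indeed, $\ln(1/\theta)\le6c$ and $2k+8\le13c\,2^{8c+22}$, which gives the second inequality. For the first, use $\ln(1+\eps)\ge\eps/2$ and note that both $\ln(3\ell)$ and $(2k+8)\ln(1/\theta)\le2^{9c+30}$ are at most $(\ell-1)\eps/4$.

\subsection{Clusters and labels}

For each color $i$, start with the partition $\{V\}$. As long as some part is not $\eta$-connected in $A_i$, split it along a cut that witnesses this. We call the final parts the \emph{clusters} of color $i$. No pair is separated twice, so the ordered pairs of color $i$ that join different clusters of color $i$ have measure at most $\eta$.

A cluster $Q$ of color $i$ is \emph{large} if $\|A_i[Q]\|>(1+\eps)\lambda$, and \emph{small} otherwise. Let $\mQ$ be the collection of large clusters of all colors, where each cluster remembers its color. Give each $Q\in\mQ$ the sides $Q^0,Q^1$ from Lemma~\ref{lem:walks}.

\begin{definition}
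A \emph{label} of color $i$ is a pair $(Q,j)$, where $Q\in\mQ$ has color $i$ and $j\in\{0,1\}$. Its \emph{opposite} is $(Q,1-j)$. A vertex \emph{carries} $(Q,j)$ if its degree into $Q^{1-j}$ in color $i$ is at least $\theta$. An ordered pair $(x,y)$ of color $i$ is \emph{costly} if $x$ and $y$ carry a common label of color $i$.
\end{definition}

Every vertex of $Q^j$ carries $(Q,j)$, but vertices outside $Q$ may do so too. Let $\kappa$ be the measure of the set of costly pairs, and let $Z$ be the set of vertices that carry two opposite labels.

\begin{claim}\label{cl:costly}
The monochromatic closed $\ell$-walks that start with a costly pair have density at least $3\ell\lambda^{\ell-1}\kappa/\theta$. Moreover, $\kappa\le\theta$ and $\mu(Z)\le\kappa/\theta$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:walks}(b) and \eqref{eq:length}, a costly pair of color $i$ satisfies $A_i^{\ell-1}(x,y)\ge3\ell\lambda^{\ell-1}/\theta$. Integration gives the first assertion, and \ass3 then gives $\kappa\le\theta$. A vertex that carries $(Q,0)$ and $(Q,1)$ has degree at least $\theta$ into $Q^1$ in the color of $Q$, and all these pairs are costly. Hence $\theta\mu(Z)\le\kappa$.
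\end{proof}

\subsection{The averaged certificate}

The names of the two sides of a cluster are arbitrary, and the group $\Omega=\{0,1\}^{\mQ}$ acts by exchanging them. We will average over a uniformly random $\omega\in\Omega$. Choosing random sides of bipartite graphs is a classical device, going back to Hansel~\cite{Han} and to Katona and Szemer\'edi~\cite{KS}. For a set $L$ of labels, let
\[
 \Omega_L=\{\omega\in\Omega\mid\omega_Q=j\text{ for all }(Q,j)\in L\}.
\]
Two sets of labels are \emph{compatible} if their union contains no two opposite labels, or equivalently if their subcubes intersect.

The \emph{type} of a vertex $x$ is the set $\tau(x)=\{(Q,j)\mid x\in Q^j\}$. It contains at most one label of each color. A color is \emph{free} in a type $\tau$ if $\tau$ has no label of that color, and $s(\tau)$ denotes the number of free colors. We write $s(x)=s(\tau(x))$ and $X_\tau=\{x\mid\tau(x)=\tau\}$. Note that
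\begin{equation}\label{eq:volume}
 \mathbb P[\omega\in\Omega_\tau]=2^{s(\tau)-c}=2^{s(\tau)-1}\lambda .
\end{equation}

Let $S_i$ be the indicator kernel of the pairs of color $i$ that lie inside a small cluster of color $i$. Then $\|S_i\|\le(1+\eps)\lambda$, and $S_i$ is supported on the vertices in whose type $i$ is free.

Call a pair of vertices \emph{stray} if their types are compatible but the pair belongs to no $S_i$. A stray pair of color $i$ either joins two clusters of color $i$, or lies inside one side of a large cluster of color $i$ and is costly. Since $c\le1/\lambda$, the stray pairs have measure at most
\begin{equation}\label{eq:stray}
 c\eta+\kappa\le\eps\lambda^2 .
\end{equation}

We now define the certificate. Put $w(x)=1/s(x)$ if $s(x)\ge1$ and $w(x)=2$ if $s(x)=0$. Let $\pi(x)=\mathbb P[\omega\in\Omega_{\tau(x)}]$ and $\pi(x,y)=\mathbb P[\omega\in\Omega_{\tau(x)}\cap\Omega_{\tau(y)}]$. For any $U\subseteq V$, the Cauchy--Schwarz inequality for the random variable $\int_Uw(x)\one[\omega\in\Omega_{\tau(x)}]\,dx$ reads
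\begin{equation}\label{eq:certificate}
 \Big(\int_U\pi w\Big)^2\le\int_U\int_Uw(x)w(y)\pi(x,y).
\end{equation}
Its slack controls the configurations that do not occur in cube colorings. Let $\Gamma$ be the measure of the ordered pairs whose types are compatible but distinct.

\begin{proposition}\label{prop:slack}
The vertices with $s(x)\notin\{1,2\}$ have measure at most $8\eps$, and $\Gamma\le16\eps\lambda$.
\end{proposition}
\begin{proof}
Let $V_0$ and $V_{\ge3}$ be the sets of vertices with $s(x)=0$ and $s(x)\ge3$, and put $W=\int\pi w$. By \eqref{eq:volume}, we have $\pi w=\lambda$ if $s\le2$ and $\pi w\ge4\lambda/3$ otherwise. Thus
\begin{equation}\label{eq:mean}
 W\ge\lambda+\lambda\mu(V_{\ge3})/3 .
\end{equation}
The function $g=w\sqrt\pi$ satisfies $4\lambda/9\le g^2\le1$. The integrand on the right of \eqref{eq:certificate} equals $g(x)g(y)$ if $x$ and $y$ have the same type, and it vanishes if their types are incompatible. For distinct compatible types $\tau,\tau'$ we have $|\tau\cup\tau'|\ge(|\tau|+|\tau'|+1)/2$, so the integrand is at most
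\[
 g(x)g(y)/\sqrt2\le g(x)g(y)-\lambda/8 .
\]
Using \eqref{eq:certificate} with $U=V$ and then \eqref{eq:stray}, we get
\[
 W^2+\frac{\lambda\Gamma}{8}\le\sum_{i=1}^c\langle g,S_ig\rangle+\eps\lambda^2\le(1+\eps)\lambda\int sg^2+\eps\lambda^2 .
\]
Outside $V_0$ we have $sg^2=\pi w$, so $\int sg^2=W-\lambda\mu(V_0)$. Rearranging gives
\[
 (W-\lambda)(W-\eps\lambda)+\lambda^2\mu(V_0)+\frac{\lambda\Gamma}{8}\le2\eps\lambda^2 .
\]
By \eqref{eq:mean}, the first term is at least $\lambda^2\mu(V_{\ge3})/4$. Both assertions follow.
\end{proof}

\subsection{The heavy types}

A type $\tau$ is \emph{heavy} if $s(\tau)\in\{1,2\}$ and $\mu(X_\tau)\ge\lambda/2$. Let $\mT$ be the set of heavy types, and let $R$ be the set of vertices whose type is not heavy.

\begin{proposition}\label{prop:tiling}
The subcubes $\Omega_\tau$ with $\tau\in\mT$ partition $\Omega$, and $\sum_{\tau\in\mT}s(\tau)\lambda=1$. Moreover, $\mu(R)\le78\eps$ and $\mu(X_\tau)\le(1+3\eps)s(\tau)\lambda$ for all $\tau\in\mT$.
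\end{proposition}
\begin{proof}
Two distinct compatible heavy types would give $\Gamma\ge\lambda^2/2$, contradicting Proposition~\ref{prop:slack}. So the subcubes are disjoint.

Every pair inside $X_\tau$ is stray or belongs to $S_i$ for a color $i$ that is free in $\tau$. Hence $\mu(X_\tau)^2\le s(\tau)(1+\eps)\lambda\mu(X_\tau)+\eps\lambda^2$. For heavy $\tau$, dividing by $\mu(X_\tau)\ge\lambda/2$ gives the stated bound on $\mu(X_\tau)$.

Apply \eqref{eq:certificate} to $U=\{x\mid s(x)\in\{1,2\}\}$, on which $\pi w=\lambda$ and $w^2\pi=\lambda/s$. With $u=\mu(U\cap R)$, we obtain
\[
 \lambda^2(1-8\eps)^2\le\sum_{\tau:\,s(\tau)\in\{1,2\}}\frac{\lambda}{s(\tau)}\mu(X_\tau)^2+\lambda\Gamma\le\lambda^2\Big((1+3\eps)(1-u)+\frac u2+16\eps\Big).
\]
This forces $u\le70\eps$, and so $\mu(R)\le78\eps$.

By \eqref{eq:volume} and disjointness, the sum $\sum_{\tau\in\mT}s(\tau)\lambda$ is the probability that $\omega$ lies in one of the subcubes. This sum is an integer multiple of $\lambda$ and is at least $(1-78\eps)/(1+3\eps)>1-\lambda$. As $1/\lambda$ is an integer, it equals $1$.
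\end{proof}

\section{Stability results from the certificate}\label{sec:stability}

The estimates so far lose a small multiple of $\eps$, which is far too much once it is raised to the power $\ell$. One conclusion is exact, however: the heavy types cover all of $\Omega$. This plays the role that the maximality of Ramsey colorings has in~\cite{KPS}. It lets us place every vertex outside $Z$, including those in $R$.

\subsection{Lifting the tiling}

For $\tau\in\mT$, let the \emph{block} $B_\tau$ consist of the vertices outside $Z$ that carry no label opposite to a label in $\tau$. There are at most $1/\lambda$ blocks, and they may overlap. Let $\nu(x)$ be the number of blocks that contain $x$, and put
\[
 Y=\{x\mid\nu(x)\ge2\},\qquad\beta=\int_Y(\nu-1).
\]

\begin{claim}\label{cl:blocks}
The following statements hold.
\begin{itemize}\setlength\itemsep{0em}
\item[(a)] Every vertex outside $Z$ lies in a block, so $\sum_\tau\mu(B_\tau)=1-\mu(Z)+\beta$.
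\item[(b)] Every vertex of $B_\tau\setminus Y$ carries all labels in $\tau$.
\item[(c)] We have $B_\tau\subseteq X_\tau\cup R$. In particular, $Y\subseteq R$ and $\mu(B_\tau)\le5\lambda/2$.
\end{itemize}
\end{claim}
\begin{proof}
Let $x\notin Z$ and let $L$ be the set of labels it carries. Then $\Omega_L$ is non-empty, and $x\in B_\tau$ exactly if $\Omega_L$ meets $\Omega_\tau$. So (a) follows from Proposition~\ref{prop:tiling}.

If $x\in B_\tau$ does not carry $(Q,j)\in\tau$, then it carries neither label of $Q$. Flipping the coordinate $Q$ of a point in $\Omega_L\cap\Omega_\tau$ gives a point in $\Omega_L\setminus\Omega_\tau$. This point lies in the subcube of another heavy type, so $x\in Y$. This proves (b).

Finally, a vertex of a heavy type $\tau'\ne\tau$ carries all labels in $\tau'$, and one of them is opposite to a label in $\tau$. This gives the inclusions in (c), and the size bound follows from Proposition~\ref{prop:tiling}.
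\end{proof}

Call a pair in $B_\tau\times B_\tau$ \emph{defective} for $\tau$ if it is costly or its color is not free in $\tau$. Let $e_\tau$ be the measure of the set of these pairs.

\begin{claim}\label{cl:defect}
We have $\sum_\tau e_\tau\le320\eps\beta+\kappa/\lambda$.
\end{claim}
\begin{proof}
The costly pairs contribute at most $\kappa/\lambda$ in total. By Claim~\ref{cl:blocks}(b), every other defective pair has an end in $Y$.

Fix $x\in B_\tau$ and a color $i$ that is not free in $\tau$, and let $(Q,j)$ be the label of color $i$ in $\tau$. Since $x$ does not carry $(Q,1-j)$, its degree into $X_\tau\subseteq Q^j$ in color $i$ is less than $\theta$. By Claim~\ref{cl:blocks}(c), the total degree of $x$ into $B_\tau$ in non-free colors is therefore at most $c\theta+\mu(R)\le80\eps$. So the defective pairs that are not costly contribute at most
\[
 2\cdot80\eps\sum_\tau\mu(B_\tau\cap Y)=160\eps\int_Y\nu\le320\eps\beta .\qedhere
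\]
\end{proof}

\subsection{The exact bound}

A vertex in $Y$ may have defective edges, but it is counted in an additional block. The next proposition shows that the second effect outweighs the first.

\begin{proposition}\label{prop:exact}
Assume \ass1, \ass2 and \ass3. Then $t(G)\ge\lambda^{\ell-1}\big(1+\ell\beta/4+\ell\kappa/\theta\big)$.
\end{proposition}
\begin{proof}
For each block $B_\tau$, apply Lemma~\ref{lem:block} with $E$ the indicator of the defective pairs and with the $M_j$ the indicators of the remaining pairs in each free color. Let $T$ be the sum of all the traces $\tr M_j^\ell$ over all blocks. By Proposition~\ref{prop:tiling} and Claims~\ref{cl:costly}, \ref{cl:blocks} and~\ref{cl:defect},
\begin{align*}
 T&\ge\lambda^{\ell-1}+\ell\lambda^{\ell-1}\Big(\beta-\mu(Z)-\frac{960\eps\beta}{\lambda}-\frac{3\kappa}{\lambda^2}\Big)\\
 &\ge\lambda^{\ell-1}+\ell\lambda^{\ell-1}\Big(\frac\beta2-\frac{2\kappa}{\theta}\Big).
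\end{align*}
The sum $T$ counts monochromatic closed $\ell$-walks without costly pairs. A walk is counted more than once only if all its vertices lie in $Y$. Since $\mu(Y)\le\beta$ and $\mu(Y)\le78\eps\le\lambda/16$, the overcount is at most
\[
 \lambda^{-1}\mu(Y)^\ell\le\lambda^{-1}\beta\,(\lambda/16)^{\ell-1}\le\ell\lambda^{\ell-1}\beta/4 .
\]
The walks that start with a costly pair have not been counted at all. By Claim~\ref{cl:costly}, they add at least $3\ell\lambda^{\ell-1}\kappa/\theta$.
\end{proof}

\subsection{The structure of nearly extremal colorings}

\begin{proposition}\label{prop:structure}
Assume \ass1 and consider a sequence of colorings $G$ with $n\to\infty$ and $t(G)\to\lambda^{\ell-1}$. Along a subsequence, $G$ differs from an $o(1)$-balanced cube coloring in $o(n^2)$ edges.
\end{proposition}

We prove this in the rest of the section. We pass to subsequences freely, and ``almost all'' means all but a set of measure $o(1)$.

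By Proposition~\ref{prop:exact}, both $\beta$ and $\kappa$ are $o(1)$. Hence so are $\mu(Y)$, $\mu(Z)$ and all $e_\tau$. Assign each vertex outside $Z$ to one of its blocks and distribute $Z$ arbitrarily. This partitions $V$ into \emph{parts} $P$. Each part inherits $s(P)\in\{1,2\}$ free colors, and $\sum_Ps(P)\lambda=1$. We may assume that the number of parts and their free colors do not change along the sequence. Almost all pairs inside a part have a free color.

By Lemma~\ref{lem:variance}, the monochromatic closed $\ell$-walks that stay inside a part have density at least
\[
 \sum_Ps(P)\Big(\frac{\mu(P)}{s(P)}\Big)^\ell+\sum_{P:\,s(P)=2}\ell\Big(\frac{\mu(P)}{2}\Big)^{\ell-3}\int_P\Big(d_P-\frac{\mu(P)}{2}\Big)^2-o(1),
\]
where $d_P$ is the degree into $P$ in one of its free colors. By strict convexity, the first sum is at least $\lambda^{\ell-1}$, with equality only if $\mu(P)=s(P)\lambda$ for all $P$. Since $t(G)\to\lambda^{\ell-1}$, we conclude:
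\begin{itemize}\setlength\itemsep{0em}
\item[(P1)] Each part $P$ has measure $s(P)\lambda+o(1)$, and almost all of its vertices have degree $\lambda+o(1)$ into $P$ in each free color.
\item[(P2)] The monochromatic closed $\ell$-walks that meet more than one part have density $o(1)$.
\end{itemize}

\begin{claim}\label{cl:split}
We can refine the partition, keeping \textup{(P1)}, \textup{(P2)} and $\sum_Ps(P)\lambda=1$, so that the following holds for some constant $\zeta>0$, every part $P$ and every color $i$.
\begin{itemize}\setlength\itemsep{0em}
\item[\textup{(P3)}] If $i$ is free in $P$, then every $X\subseteq P$ with $\mu(X)\ge\lambda-\zeta$ has $A_i(X,X)\ge\zeta$.
\item[\textup{(P4)}] If $i$ is not free in $P$, then there is an even $r\le2k+4$ such that $A_i^r(x,y)\ge\zeta$ for almost all $x,y\in P$.
\end{itemize}
\end{claim}
\begin{proof}
Property (P4) holds for the original parts by Claim~\ref{cl:blocks}(b) and Lemma~\ref{lem:walks}(b). Property (P3) is clear for parts with one free color.

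Suppose that (P3) fails for every constant $\zeta$ in a part $P$ with free colors $i$ and $i'$. Then along a subsequence there are sets $X\subseteq P$ with $\mu(X)\ge\lambda-o(1)$ and, say, $A_i(X,X)=o(1)$. By (P1), both $X$ and $P\setminus X$ have measure $\lambda+o(1)$, and almost all pairs between them have color $i$. Again by (P1), almost all pairs inside either set have color $i'$.

Replace $P$ by these two sets, each with $i'$ as its only free color. Property (P1) is preserved. So is (P2), because $\ell$ is odd and color $i$ is almost bipartite on $P$. The new parts satisfy (P3), they satisfy (P4) for color $i$ with $r=2$, and they inherit (P4) for the other colors.
\end{proof}

Call a closed walk \emph{crossing} if its first two vertices lie in different parts.

\begin{claim}\label{cl:short}
For every odd $3\le r\le\ell$, the monochromatic crossing closed $r$-walks have density $o(1)$.
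\end{claim}
\begin{proof}
Suppose that the crossing closed walks $x_1x_2\cdots x_r$ of color $i$ have density $\rho$. By two applications of Cauchy--Schwarz, there is a set of measure at least $\rho^4$ of tuples $(x_1,x_1',x_2,x_2',x_3,\dots,x_r)$ for which all four choices of the first two vertices give such a walk. For these tuples, $x_1x_2x_1'x_2'x_3\cdots x_r$ is a crossing closed walk of color $i$ and length $r+2$. The claim follows from (P2) by downward induction on $r$.
\end{proof}

We may assume that all the numbers $A_i(P,P')$ converge. Two distinct parts are \emph{$i$-linked} if this limit is positive.

\begin{claim}\label{cl:links}
If $i$ is free in $P$, then $P$ is not $i$-linked to any part. Moreover, the $i$-links form a bipartite graph on the parts.
\end{claim}
\begin{proof}
Suppose that $i$ is free in $P$ and that $P$ is $i$-linked to $P'$. For some constant $\rho>0$, a set of measure at least $\rho$ of vertices $y\in P'$ has degree at least $\rho$ into $P$ in color $i$. Fix such a $y$ and let $N\subseteq P$ be this neighborhood. Let $X$ be the set of vertices in $P$ whose degree into $N$ in color $i$ is at least $\rho\zeta/4$. By (P1),
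\[
 \lambda\mu(N)-o(1)\le A_i(N,P)\le\mu(N)\mu(X)+\rho\zeta/4 .
\]
Hence $\mu(X)\ge\lambda-\zeta$, and (P3) gives $A_i(X,X)\ge\zeta$. The closed walks $yxzz'x'$ of color $i$ with $x,x'\in N$ and $z,z'\in X$ therefore have total density at least $\rho\zeta(\rho\zeta/4)^2$. This contradicts Claim~\ref{cl:short}.

Now suppose that the $i$-links contain an odd cycle. It has at most $1/\lambda$ parts, and by the first assertion $i$ is free in none of them. Choose one edge of color $i$ in each link of the cycle. By (P4), for almost all choices the two endpoints in each part are joined by a positive density of walks of color $i$ and of a fixed even length at most $2k+4$. This produces a positive density of crossing closed walks of a fixed odd length at most $(2k+5)/\lambda$. By \eqref{eq:length}, this again contradicts Claim~\ref{cl:short}.
\end{proof}

For each color $i$, fix a proper coloring of the graph of $i$-links with $0$ and $1$. Assign to a part $P$ the face whose $i$-th entry is $*$ if $i$ is free in $P$, and is the value of $P$ in this proper coloring otherwise.

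Any two parts are $i$-linked for some $i$, so their faces are disjoint. Together these faces contain $\sum_P2^{s(P)}=2/\lambda=2^c$ points, so they form a tiling. An edge that violates the definition of a cube coloring either has a non-free color inside a part, or has color $i$ and joins two parts that are not $i$-linked. There are $o(n^2)$ such edges. Recoloring them gives a cube coloring, which is $o(1)$-balanced by (P1). This proves Proposition~\ref{prop:structure}.\hfill$\square$

\section{Proofs of the main statements}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound $m_c(C_\ell)\le\lambda^{\ell-1}$ is \eqref{eq:blowup} with $r=2^{c-1}$. For the lower bound, let $G$ be a coloring on $n\ge2/\lambda$ vertices. Either \ass3 fails or Proposition~\ref{prop:exact} applies, and in both cases $t(G)\ge\lambda^{\ell-1}$. Hence $p(C_\ell;G)\ge\lambda^{\ell-1}-O(\ell^2/n)$.

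If the stability statement failed for some $\xi>0$, there would be a sequence of colorings with $n\to\infty$ and $t(G)\to\lambda^{\ell-1}$, none of which is within $\xi n^2$ edges of a $\xi$-balanced cube coloring. This contradicts Proposition~\ref{prop:structure}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Give every loop a free color of its part. In color $i$, the parts with $F_i=*$ are isolated from one another and from the rest, and the remaining parts span a bipartite graph. So every monochromatic closed $\ell$-walk stays inside a part.

A part of dimension one contributes $\lambda^\ell+o(1)$. On a part of dimension two, write the two color classes as $J/2+M$ and $J/2-M$. The degree condition gives $\|M\one\|_2=o(1)$. In the expansion of $\tr(J/2+M)^\ell+\tr(J/2-M)^\ell$, the terms that involve both $J$ and $M$ are therefore $o(1)$, and the two terms $\pm\tr M^\ell$ cancel. The part thus contributes $2\lambda^\ell+o(1)$. The total is $\sum_Fs(F)\lambda^\ell+o(1)=\lambda^{\ell-1}+o(1)$.
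\end{proof}

\section{Discussion and Outlook}\label{sec:discussion}

Theorem~\ref{thm:main} says nothing about short cycles, and some restriction of this kind is unavoidable. Erd\H{o}s and Graham~\cite{EG} asked for the least $L(c)$ such that every $c$-coloring of $K_{2^c+1}$ has a monochromatic odd cycle of length at most $L(c)$. If $\ell<L(c-1)$ is odd, then \eqref{eq:blowup} applies with $r=2^{c-1}+1$ and gives $m_c(C_\ell)<\lambda^{\ell-1}$. Day and Johnson~\cite{DJ} proved that $L$ is unbounded, so the threshold on $\ell$ cannot be independent of $c$. For fixed odd cycles, the Ramsey numbers even grow superexponentially in the number of colors~\cite{Ste}.

We have not tried to optimize the bound $2^{10c+42}$. Our argument does need an exponential threshold, because Proposition~\ref{prop:tiling} requires errors smaller than the measure $\lambda$ of a single part.

\begin{question}
Let $\ell_0(c)$ be the least integer such that $m_c(C_\ell)=2^{-(c-1)(\ell-1)}$ for all odd $\ell\ge\ell_0(c)$. How quickly does $\ell_0(c)$ grow?
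\end{question}

Kiem, Pokutta and Spiegel~\cite{KPS} conjectured that for triangles the blow-up bound \eqref{eq:blowup} is tight for every $c\ge3$, and that all extremal colorings come from Ramsey colorings. For long odd cycles, Theorem~\ref{thm:main} confirms the analogue of the first half of this conjecture. Proposition~\ref{prop:converse} shows that the analogue of the second half fails, since there need not be one color reserved for the insides of the parts.

With three colors, the formula of Theorem~\ref{thm:main} is false for triangles, as $m_3(C_3)=1/25$ by~\cite{CKPSTY}. On the other hand, every two-coloring of $K_5$ has a monochromatic odd cycle, necessarily of length at most five. So \eqref{eq:blowup} yields nothing better than $4^{1-\ell}$ for $\ell\ge5$.

\begin{question}
Is $m_3(C_\ell)=4^{1-\ell}$ for every odd $\ell\ge5$?
\end{question}

The case $\ell=5$ involves only five vertices and is invariant under permutations of the colors, so the symmetry reductions of~\cite{KPS} seem well suited to it.

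\end{document}
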